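\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ba}{\bar\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Asl}{Asl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Hierarchical aging in mixed $p$-spin glasses]{Hierarchical aging in mixed $p$-spin glasses and universality of the GREM-like trap model}
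\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the aging of the GREM-like trap model is universal, and that it occurs in spin glasses which carry no tree structure. A process slowed down by a correlated Gaussian landscape is described in the limit by Neveu's continuous state branching process, provided that its energies obey a law of large numbers and that it does not come back to valleys it has left. Both conditions can be checked at exponential order. We apply this criterion to the spherical mixed $p$-spin model with degrees $p,p^2,\dots,p^L$, for a family of reversible diffusions joining Langevin dynamics to random hopping. For every dynamics strictly between these two, the overlap on exponential time scales converges, as $N\to\infty$ and then $p\to\infty$, to that of the GREM-like trap model, with an explicit arcsine law for each level. This gives $p$-spin models outside the universality class of the REM. We also prove that Bouchaud's trap model on $\Z^d$, $d\geq3$, in a multiscale log-correlated landscape ages with a continuum of levels.
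\end{abstract}
\maketitle

\section{Introduction}

In Bouchaud's picture of activated relaxation \cite{Bou92}, a glass hops between valleys whose lifetimes are independent and heavy tailed, and its two-time correlations are given by one arcsine law. This has been proved for the REM, first for the random hopping dynamics \cite{BBG03,BC08} and later for the Metropolis dynamics \cite{CW17,Gay19}. The same law was found for random hopping in the $p$-spin models \cite{BBC08,BG13}, and recently in the planar Gaussian free field \cite{CLMS26}. All these results involve a single level of traps and a single exponent.

Strong correlations should produce valleys inside valleys. Trap models on trees were proposed for this situation by Bouchaud and Dean \cite{BD95} and by Sasaki and Nemoto \cite{SN00}. Gayrard and G\"un \cite{GG15} solved the second one, the GREM-like trap model. Its $k$-th level ages with the arcsine law of index $\alpha_k\alpha_{k+1}\cdots$, and the levels are coupled through Neveu's continuous state branching process (CSBP). They also expressed the expectation that $p$-spin models can leave the universality class of the REM. On the microscopic side, Fontes and Gayrard \cite{FG19} found two-level aging in the two-level GREM, by taking a small time limit of its scaling limit near equilibrium. In these works the tree is built into the model, and the variables attached to its vertices are independent. Whether trap models of any kind describe barrier crossing in $p$-spin landscapes is still debated in physics, see \cite{BBCa18,Ros25}.

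This paper has two aims. The first is to find out why the limit of \cite{GG15} appears. We show that it is forced by Gaussian integration by parts, with no need for independent traps or a renewal structure. The second is to exhibit this limit in isotropic landscapes, where the dynamics has to discover the tree. We do so for spherical mixed $p$-spin models, with any finite number of levels, and for a particle on $\Z^d$, with a continuum of levels.

\subsection{The models}

Let $p$ be even, let $p_k=p^k$, and fix $L\geq1$ and $a_1,\dots,a_L>0$. The \emph{spherical mixed $p$-spin Hamiltonian} is the centered Gaussian field $H$ on the unit sphere of $\mathbb{R}^N$ with covariance
\begin{equation}
E[H(x)H(y)]=N\xi(x\cdot y),\qquad \xi(q)=\sum_{k=1}^La_kq^{p_k}.
\end{equation}
For $\eta\in[0,1]$ we write $H=\sqrt{1-\eta}\,H'+\sqrt\eta\,H''$ with independent copies $H'$ and $H''$ of $H$. We set
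\[
V=\beta\sqrt{1-\eta}\,H',\qquad W=\beta\sqrt\eta\,H''.
\]
The dynamics $X$ is the diffusion with generator
\begin{equation}\label{gen}
e^{-W}(\Delta+\nabla V\cdot\nabla),
\end{equation}
started from the uniform distribution. For every $\eta$ it is reversible for the Gibbs measure $e^{\beta H(x)}dx$. The value $\eta=0$ gives Langevin dynamics. The value $\eta=1$ gives random hopping, a time change of Brownian motion. We fix $\eta\in(0,1)$, as small as we like. The trajectory then depends on the landscape and has to cross its barriers.

We take limits along any sequence of parameters $(N,p,\beta)$ with
\begin{equation}\label{regime}
p\to\infty,\qquad \log\log p\ll\beta^2\ll\log p\ll N.
\end{equation}
The degree may grow arbitrarily slowly, so this includes sending $N\to\infty$ first. For comparison, the dynamical transition of the pure spherical $p$-spin model is at $\beta^2$ of order $1$, and its static transition is at $\beta^2$ of order $\log p$.

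Our second model is a lattice version of the \emph{multiscale logarithmic landscape} of Fyodorov and Bouchaud \cite{FB08}, who raised the question of its dynamics. Let $d\geq3$. Let $\kappa:\mathbb{R}^d\to[0,1]$ be Lipschitz and positive definite, with $\kappa(0)=1$ and with support in the unit ball. Let $(B_r(x):r\in[0,1],x\in\Z^d)$ be centered Gaussian with
\[
E[B_r(x)B_{r'}(y)]=\log n\int_0^{r\wedge r'}\kappa\big(n^{-s}(x-y)\big)ds.
\]
For a positive $C^1$ function $\sigma$ on $[0,1]$ with $\sigma'>0$ we set
\begin{equation}
H(x)=\int_0^1\sigma(r)\,dB_r(x).
\end{equation}
Here $X$ is Bouchaud's trap model. It starts at the origin, waits at $x$ for an exponential time of mean $e^{\beta H(x)}$, and then jumps to a uniformly chosen neighbor.

In both models $\Pp$ is the law of $X$ given the Gaussian fields. The symbols $P$ and $E$ refer to all the randomness together.

\subsection{Convergence of the two-time correlation function}

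In the spherical model we consider, for $k=1,\dots,L$,
\begin{equation}
\Pi_k(t,s)=\Pp\big(|X(t)\cdot X(t+s)|\geq1-1/p_k\big).
\end{equation}
The time scale is any deterministic sequence $c_N$ with
\begin{equation}\label{scale}
\frac{\log c_N}{\beta^2N}\to\gamma\in(0,\infty).
\end{equation}
Put $v_k=(1-\eta)a_k$ and $w_k=\eta a_k$. Starting from a number $J_{L+1}>0$ and from $\ba_{L+1}=1$, define for $k=L,\dots,1$
\begin{equation}\label{rec}
\begin{gathered}
\alpha_k=\min\{1,J_{k+1}/v_k\},\qquad\ba_k=\alpha_k\ba_{k+1},\\
J_k=J_{k+1}-v_k\alpha_k+\tfrac12\big(v_k\alpha_k^2+w_k\ba_k^2\big).
\end{gathered}
\end{equation}
These are positive, continuous, non-decreasing functions of $J_{L+1}$, and they vanish as $J_{L+1}\to0$. So there is exactly one $J_{L+1}$ with
\begin{equation}\label{rec2}
J_{L+1}+\sum_{k=1}^Lw_k\ba_k=\gamma,
\end{equation}
and we use this value. Let $l^*$ be the number of $k\leq L$ with $\ba_k<1$. For $\alpha\in(0,1)$ let
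\[
\Asl_\alpha(u)=\frac{\sin\alpha\pi}{\pi}\int_0^ux^{\alpha-1}(1-x)^{-\alpha}dx.
\]

\begin{theorem}\label{thm:sphere}
Let $\eta\in(0,1)$, and assume \eqref{regime} and \eqref{scale}. For every $k\leq l^*$ and $\theta>0$,
\begin{equation}
\Pi_k(c_N,\theta c_N)\longrightarrow\Asl_{\ba_k}\Big(\frac1{1+\theta}\Big),\qquad\ba_k=\alpha_k\alpha_{k+1}\cdots\alpha_L,
\end{equation}
in probability. For $k>l^*$, the function $(t,s)\mapsto E\,\Pi_k(tc_N,sc_N)$ tends to $0$ in $L^1_{\rm loc}$.
\end{theorem}

\begin{remark}
The product form of the exponents is that of the GREM-like trap model. Every vector $(\alpha_1,\dots,\alpha_L)\in(0,1)^L$ occurs: choose $J_{L+1}$ freely, set $v_k=J_{k+1}/\alpha_k$ for $k=L,\dots,1$, and define $\gamma$ by \eqref{rec2}. For fixed $a_k$ the $\alpha_k$ increase with $\gamma$. When $\alpha_k$ reaches $1$, level $k$ merges with level $k+1$.
\end{remark}

We next take the thermodynamic limit for a fixed Hamiltonian, and then approach Langevin dynamics. Let $\ba_k^0$ be given by \eqref{rec} with $v_k=a_k$, $w_k=0$ and $J_{L+1}=\gamma$.

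\begin{corollary}\label{cor}
Let $\beta=\beta_p$ satisfy $\log\log p\ll\beta_p^2\ll\log p$, and let $c_N=e^{\gamma\beta^2N}$. For $\eta\in(0,1)$, $\theta>0$ and $k\leq l^*$,
\begin{equation}\label{iter}
\lim_{p\to\infty}\limsup_{N\to\infty}E\Big|\Pi_k(c_N,\theta c_N)-\Asl_{\ba_k}\Big(\frac1{1+\theta}\Big)\Big|=0.
\end{equation}
Moreover, $\ba_k\to\ba_k^0$ as $\eta\to0$.
\end{corollary}

Thus there are mixtures and temperatures, independent of $N$, for which the overlap follows $L$ different arcsine laws on one time scale, up to any prescribed error. For $L\geq2$ these models are not in the universality class of the REM.

On the lattice the number of levels is infinite. Put $\alpha(r)=2/(\beta\sigma(r))$.

\begin{theorem}\label{thm:lattice}
Let $\beta\sigma(0)>2$ and $g\in(0,1)$, and let $\log c_n/\log n\to2\beta\int_0^g\sigma(r)dr$. For every $r\in(0,g)$ and $\theta>0$,
\begin{equation}
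\Pp\big(|X((1+\theta)c_n)-X(c_n)|\leq n^r\big)\longrightarrow\Asl_{\alpha(r)}\Big(\frac1{1+\theta}\Big)
\end{equation}
in probability as $n\to\infty$.
\end{theorem}

Integration over $r$ gives a continuous mixture of arcsine laws. Such a mixture was obtained in \cite{GG15} by sending the number of levels to infinity after the volume. Here it comes from a single limit.

Let us say what is not proved. The error in \eqref{iter} is only shown to vanish as $p\to\infty$, and all convergences are in probability over the landscape. The endpoint $\eta=0$ is not covered. We use the independence of $W$ and the trajectory in two essential places, Lemma \ref{lem:ibp} and Proposition \ref{prop:noreturn}. We do not treat Ising spins. Our time scales are also much longer than those of dynamical mean field theory, on which several aging scales are predicted for mixed models \cite{LCLR26}.

\subsection{Convergence of the overlap processes}

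We recall the description of Neveu's CSBP by subordinators \cite{BL00}. There is a family $(Z_{r,r'}:r\leq r'\leq0)$ in which $Z_{r,r'}$ is a stable subordinator of index $e^{r-r'}$, disjoint intervals give independent subordinators, and $Z_{r,r''}=Z_{r',r''}\circ Z_{r,r'}$. For $\alpha\in(0,1)$ let $\RR_\alpha$ be the closed range of $Z_{\log\alpha,0}$. These sets increase with $\alpha$, see \cite{BP00}, and
\begin{equation}\label{arcsine}
P(\RR_\alpha\cap[s,t]=\emptyset)=\Asl_\alpha(s/t).
\end{equation}
They are the closed ranges of the limiting clock processes of the GREM-like trap model.

Our general result concerns the following setting, where all objects depend on an index tending to infinity. Let $W_1,\dots,W_L$ be independent, measurable, centered Gaussian fields on some state space, with covariances $\sigma_k^2K_k(x,y)$. We assume
\[
\sigma_k\to\infty,\qquad K_k(x,x)=1,\qquad K_k\geq0,\qquad K_{k+1}\leq K_k+o(1)\text{ uniformly}.
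\]
Let $Y$ be a measurable process in the state space and $\psi$ a positive measurable process, with $(Y,\psi)$ independent of the fields. We do not ask that $Y$ be Markov. The \emph{clock process} and the rescaled dynamics are
\begin{equation}\label{clock}
S(u)=\int_0^u\psi(v)\exp\Big(\sum_{k=1}^LW_k(Y(v))\Big)dv,\qquad\widehat X(t)=Y(S^{-1}(t)),
\end{equation}
where $S$ is assumed finite and unbounded. The \emph{overlap processes} are
\[
K_k(s,t)=K_k(\widehat X(s),\widehat X(t)).
\]
A random function $F$ of finitely many times tends to $0$ \emph{in measure} if $E[1\wedge|F|]\to0$ in $L^1_{\rm loc}$. It then tends to $0$ in probability at independent random times that have a fixed joint density. We need two conditions.

\smallskip
\noindent(A) There are constants $0<\ba_1\leq\dots\leq\ba_L\leq\ba_{L+1}=1$ such that $\sigma_k^{-2}W_k(\widehat X(t))\to\ba_k$ in measure for each $k\leq L$.

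\smallskip
\noindent(B) For each $k$ with $\ba_k<\ba_{k+1}$, in measure on $\{s<t<u\}$,
\[
K_k(s,t)\big(1-K_k(s,t)\big)\to0\qquad\text{and}\qquad K_k(s,u)\big(1-K_k(s,t)\big)\to0.
\]

\begin{theorem}\label{thm:general}
Assume {\rm(A)} and {\rm(B)}, and let $l^*$ be the number of $k$ with $\ba_k<1$. Then $K_k(s,t)\to0$ in measure for $k>l^*$, and
\begin{equation}\label{fdd}
\big(K_k(s,t)\big)_{k\leq l^*,\,0<s<t}\Longrightarrow\big(\one\{\RR_{\ba_k}\cap[s,t]=\emptyset\}\big)_{k\leq l^*,\,0<s<t}
\end{equation}
in the sense of finite dimensional distributions.

Let $\widehat X'$ be a second process satisfying {\rm(A)} and {\rm(B)}, built from the same fields, with $(Y,\psi,Y',\psi')$ independent of the fields. If

\smallskip
\noindent{\rm(C)} $K_1(\widehat X(s),\widehat X'(t))\to0$ in measure,

\smallskip
\noindent then \eqref{fdd} holds jointly for the two processes, with independent limits.
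\end{theorem}

In the lattice model we write $\Delta_n(s,t)=\log(1+|X(tc_n)-X(sc_n)|)/\log n$.

\begin{theorem}\label{thm:process}
{\rm(i)} Under the assumptions of Theorem \ref{thm:sphere}, the conclusions of Theorem \ref{thm:general} hold for $K_k(s,t)=(X(sc_N)\cdot X(tc_N))^{p_k}$, with the exponents \eqref{rec}.

{\rm(ii)} Under the assumptions of Theorem \ref{thm:lattice}, the finite dimensional distributions of $\Delta_n$ converge to those of
\[
\Delta_\infty(s,t)=g\wedge\inf\big\{r\in(0,g)\cap\mathbb{Q}:\RR_{\alpha(r)}\cap[s,t]=\emptyset\big\}.
\]
In both cases, two independent runs in the same landscape have independent limits.
\end{theorem}

In particular the limits are ultrametric in time. For example, $\Delta_\infty(s,u)$ is the maximum of $\Delta_\infty(s,t)$ and $\Delta_\infty(t,u)$ for $s<t<u$.

\begin{remark}
The usual route to aging \cite{BC08,BG13} needs the tails of the trapping times up to a factor $1+o(1)$. We never compute them. Condition (A) yields a dynamical analogue of the Ghirlanda--Guerra identities \cite{GhG98}, and under (B) these identities have only one solution. The static identities were used in a similar way to pass from a free energy to a Gibbs measure by Bovier and Kurkova \cite{BK04} and by Arguin and Zindy \cite{AZ14}. So Neveu's CSBP appears in the statics and in the dynamics for the same reason. We also borrow from the statics the use of widely separated degrees to create several levels, see \cite{AuZ19}.
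\end{remark}

Theorem \ref{thm:general} is proved in Section \ref{sec:general}. Its conditions are checked for the spherical model in Section \ref{sec:sphere} and for the lattice model in Section \ref{sec:lattice}. The results on two-time correlation functions are deduced in Section \ref{sec:corr}.

\section{Convergence of the overlap processes}\label{sec:general}

\subsection{Identities for the dynamics sampled at Poisson times}

Write $W=\sum_kW_k$. Fix a level $k$ and a state $y$. For a functional $F$ of the fields, let $F^r$ be its value after $W_k$ is replaced by $W_k+rK_k(y,\cdot)$. The Cameron--Martin formula states that
\begin{equation}\label{CM}
E[F]=E\Big[F^r\exp\Big(-\frac{rW_k(y)}{\sigma_k^2}-\frac{r^2}{2\sigma_k^2}\Big)\Big].
\end{equation}
Its derivative at $r=0$ is $E[\sigma_k^{-2}W_k(y)F]=E[\partial_rF^r|_{r=0}]$.

Let $T_1<T_2<\cdots$ be the points of an independent Poisson process of rate $\lambda$. A superscript $(j)$ means that a quantity is computed after erasing the point $T_j$ and relabeling the others.

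\begin{lemma}\label{lem:ibp}
Assume {\rm(A)}. Let $k\leq L$ and $i\leq m$, and let $f$ be a function of $\widehat X(T_1),\dots,\widehat X(T_m)$ bounded by $1$. Then
\begin{equation}\label{ibp}
E\Big[f\Big(\sum_{j=1}^mK_k(T_i,T_j)-\ba_k\Big)\Big]-\sum_{j=1}^mE\Big[f^{(j)}K_k(T_i^{(j)},T_j)\Big]\longrightarrow0.
\end{equation}
Under {\rm(C)}, $f$ may also depend on the values of $\widehat X'$ at the first $m'$ points of another independent Poisson process of rate $\lambda$.
\end{lemma}

\begin{proof}
The change of variables $t_j=S(u_j)$ shows that, given $(Y,\psi)$ and the fields, the vector $(S^{-1}(T_j))_{j\leq m}$ has the density
\begin{equation}\label{density}
\lambda^me^{-\lambda S(u_m)}\prod_{j=1}^m\psi(u_j)e^{W(Y(u_j))},\qquad u_1<\dots<u_m.
\end{equation}
Let $\chi$ be smooth with compact support and equal to $1$ near $[0,1]$. Put $Z=\sigma_k^{-2}W_k(\widehat X(T_i))$. We write $E[f\chi(Z)Z]$ as an integral against \eqref{density}. For fixed $(Y,\psi)$ and $u_1,\dots,u_m$, we integrate by parts with $y=Y(u_i)$. The factor $f$ does not depend on the fields, so
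\[
E[f\chi(Z)Z]=E\Big[f\chi(Z)\Big(\sum_{j=1}^mK_k(T_i,T_j)-\lambda\int_0^{T_m}K_k(T_i,s)ds\Big)\Big]+\frac{E[f\chi'(Z)]}{\sigma_k^2}.
\]
By (A) we may replace $\chi(Z)Z$ by $\ba_k$ and $\chi(Z)$ by $1$. The last term tends to $0$. Finally, $(T_1,\dots,T_m)$ has density $\lambda^me^{-\lambda t_m}$. Regarding $s$ as an additional point, of rank $j\leq m$, we obtain
\begin{equation}\label{insert}
E\Big[f\,\lambda\int_0^{T_m}K_k(T_i,s)ds\Big]=\sum_{j=1}^mE\Big[f^{(j)}K_k(T_i^{(j)},T_j)\Big].
\end{equation}
This proves \eqref{ibp}. A second process contributes a second factor of the form \eqref{density}. Its logarithmic derivative is
\[
\sum_{j=1}^{m'}K_k\big(\widehat X(T_i),\widehat X'(T'_j)\big)-\lambda\int_0^{T'_{m'}}K_k\big(\widehat X(T_i),\widehat X'(s)\big)ds,
\]
which tends to $0$ in $L^1$ by (C).
\end{proof}

For $m=1$ and $f=1$ the lemma gives $E\,K_k(T_1,T_2)\to1-\ba_k$. The pair $(T_1,T_2)$ has a positive density on $\{s<t\}$. Hence $K_k\to0$ in measure if $\ba_k=1$. Likewise $K_k-K_{k+1}\to0$ in measure if $k<L$ and $\ba_k=\ba_{k+1}$. So (B) holds for every $k\leq l^*$. We absorb the fields with $k>l^*$ into $\psi$, and assume for the rest of this section that $L=l^*\geq1$.

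\subsection{Solution of the identities}

Consider a subsequential limit in law of the array $(K_k(T_i,T_j))_{k,i,j}$. By (B) its entries are $0$ or $1$. For each $k$ it is positive semidefinite with unit diagonal, so it defines an equivalence relation $\sim_k$ on $\mathbb{N}$. By (B) the classes are intervals, and $\sim_{k+1}$ refines $\sim_k$.

We code the relations among the first $m$ points by the word
\[
\bd=(d_1,\dots,d_{m-1}),\qquad d_i=\#\{k:i\sim_ki+1\}\in\{0,\dots,L\}.
\]
For $i<j$ we have $i\sim_kj$ if and only if $d_i,\dots,d_{j-1}\geq k$. For $L=1$ this is the coding of a random set by sampled compositions, as in \cite{GP05}. Let $\pi(\bd)$ be the probability of $\bd$. We apply \eqref{ibp} to a continuous function of the overlaps that extends the indicator of $\bd$. For every $k$ and every $\sim_k$-class $C\subset\{1,\dots,m\}$ of $\bd$, we get
\begin{equation}\label{system}
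(|C|-\ba_k)\,\pi(\bd)=\sum_{(\bd',j)}\pi(\bd').
\end{equation}
The sum is over words $\bd'$ on $m+1$ points and indices $j\leq m$ such that erasing $j$ gives $\bd$, and $j$ is $\sim_k$-equivalent to the points that make up $C$.

\begin{lemma}\label{lem:unique}
At most one function $\pi$ satisfies \eqref{system} and has total mass $1$ on the words of each length.
\end{lemma}

\begin{proof}
We use induction on the length and, for a given length, downward induction on the largest letter. Let $\bd^*$ have largest letter $k\geq1$, with $d^*_i=k$. Erase the point $i$ to get a shorter word $\bd$, and let $C$ be the $\sim_k$-class of the former point $i+1$. Then $\bd^*$ occurs in the sum \eqref{system}.

Every word $\bd'$ in this sum has a letter at least $k$. If it has a letter larger than $k$, then $\pi(\bd')$ is already determined. Otherwise all letters inside the enlarged class equal $k$, and the remaining letters are those of $\bd$, so $\bd'=\bd^*$. Thus \eqref{system} determines $\pi(\bd^*)$. The mass of the word $(0,\dots,0)$ is determined by normalization.
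\end{proof}

\begin{lemma}\label{lem:exist}
Declare $i\sim_kj$ when $T_i$ and $T_j$ lie in the same gap of $\RR_{\ba_k}$. The resulting law on words satisfies \eqref{system}.
\end{lemma}

\begin{proof}
Levels with equal exponents give the same equation, so let $\ba_k<\ba_{k+1}$. Put $Z_j=Z_{\log\ba_j,\log\ba_{j+1}}$. Then $\RR_{\ba_j}$ is the closed range of $Z_L\circ\dots\circ Z_j$. The gaps of $\RR_{\ba_k}$ correspond to the jumps of $Z_k$. Mark each jump with its gap and the traces on this gap of the sets $\RR_{\ba_j}$, $j>k$, translated to the origin.

Given $Z_k$ the marks are independent. By scaling, the mark of a jump of size $z$ is distributed as the mark of a jump of size $1$ dilated by $z^{1/\ba_{k+1}}$. The L\'evy measure of $Z_k$ is a multiple of $z^{-1-\ba_k/\ba_{k+1}}dz$. So the jump times and marks form a Poisson process, and dilating the marks by $e^r$ multiplies its intensity by $e^{r\ba_k}$. This process and the independent subordinators $Z_1,\dots,Z_{k-1}$ determine all the sets.

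Fix $\bd$, $C$ and $i\in C$. For a gap $G$, dilate $G$ by $e^r$ and translate everything to its right accordingly. Consider the probability that the Poisson sample, in the new configuration, has the word $\bd$ and has $T_i$ in the dilated gap. Sum over $G$ and take the expectation. By Mecke's formula the result is $e^{r\ba_k}\pi(\bd)$. We can also undo the dilation by a change of variables in the density of $(T_1,\dots,T_m)$. If $G_i$ is the gap containing $T_i$, this gives
\[
e^{r\ba_k}\pi(\bd)=E\Big[\one_\bd\exp\big(r|C|-\lambda(e^r-1)\,|G_i\cap[0,T_m]|\big)\Big].
\]
Differentiate at $r=0$ and use \eqref{insert}.
\end{proof}

The two lemmas prove \eqref{fdd} at the times $T_1,T_2,\dots$, for every $\lambda$. Under (C), the equations \eqref{system} also hold conditionally on any finite word of the second process. So the two limits are independent.

\subsection{Passage to deterministic times}

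Let $D(s,t)=\sum_k(1-K_k(s,t))$. Since $\sqrt{2D}$ is a distance in a Hilbert space,
\begin{equation}\label{triangle}
D(s,u)\leq2D(s,t)+2D(t,u),\qquad|K_k(s,u)-K_k(t,u)|\leq\sqrt{2D(s,t)}.
\end{equation}

\begin{lemma}\label{lem:random}
If the random pair of times $(s,s')$ has a fixed density and is independent of everything else, then
\[
\limsup E\,D(s,s')\leq L\,P\big(\RR_{\ba_L}\text{ has a point between $s$ and $s'$}\big).
\]
\end{lemma}

\begin{proof}
We may assume $s<s'$. On the event $s>2\delta$ put $i=\lceil\lambda(s-\delta)\rceil$ and $j=\lceil\lambda(s'+\delta)\rceil$. As $\lambda\to\infty$, $T_i\to s-\delta$ and $T_j\to s'+\delta$ in probability. Suppose $T_i<s<s'<T_j$ and $K_L(T_i,T_j)\geq1/2$. On this event $K_L(T_i,s)$ and $K_L(T_i,s')$ tend to $1$ in probability by (B), so $D(s,s')\to0$. The probability that $K_L(T_i,T_j)<1/2$ converges to the probability that $\RR_{\ba_L}$ meets $[T_i,T_j]$. Let $\lambda\to\infty$ and then $\delta\to0$.
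\end{proof}

A given time $t$ could still be exceptional. To exclude this we stretch a trap visited before $t$, which moves the observation time.

\begin{lemma}\label{lem:fixed}
Let $D_\delta(t)=\delta^{-1}\int_t^{t+\delta}D(t,u)du$. For every $t>0$,
\[
\lim_{\delta\to0}\limsup E\,D_\delta(t)=0.
\]
\end{lemma}

\begin{proof}
Let $s$ be uniform on $[0,t]$. Put $A(s)=\int_0^sK_L(s,u)du$ and
\[
G=\big\{|W_L(\widehat X(s))|\leq\sigma_L^2,\ A(s)\geq\eps\big\}.
\]
By (A), and by Lemma \ref{lem:random} with $s'$ uniform on $[(s-2\eps)_+,s]$, the quantity $\limsup P(G^c)$ tends to $0$ with $\eps$. Setting $s=S(v)$ we have
\begin{equation}\label{palm}
E[D_\delta(t)\one_G]=\frac1tE\int_0^\infty\psi(v)e^{W(Y(v))}\one\{S(v)\leq t\}\one_GD_\delta(t)\,dv.
\end{equation}
For fixed $(Y,\psi)$ and $v$ we apply \eqref{CM} with $k=L$, $y=Y(v)$ and $r\in[0,1]$. On the event $G^r$, the exponential factor in \eqref{CM} is at most $e^2$, and $A(s)\geq\eps/e$. Time $t$ for the shifted field corresponds to the time $t_r\in[t/e,t]$ for the original one, where
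\[
\int_0^{t_r}e^{rK_L(s,u)}du=t.
\]
The shift multiplies $dS$ by a factor in $[1,e]$. Hence $D^r_\delta(t)\leq eD_\delta(t_r)$. The condition $S^r(v)\leq t$ means $s\leq t_r$. If $r<r'$ both satisfy it, then subtracting the two equations for $t_r$ and $t_{r'}$ gives
\[
e(t_r-t_{r'})\geq(r'-r)A(s)\geq(r'-r)\eps/e.
\]
So the image of Lebesgue measure on these $r$ under $r\mapsto t_r$ has density at most $e^2/\eps$. Averaging the shifted form of \eqref{palm} over $r\in[0,1]$, we obtain
\[
E[D_\delta(t)\one_G]\leq\frac{e^6}{\eps}\int_{t/e}^tE\,D_\delta(t')\,dt'.
\]
By Lemma \ref{lem:random} and \eqref{arcsine}, the upper limit of the right side tends to $0$ with $\delta$. Since $D_\delta\leq L$, we conclude by letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $u$ be uniform on $[t,t+\delta]$. By \eqref{triangle},
\[
E\,D(t,T_{\lceil\lambda t\rceil})\leq2E\,D_\delta(t)+2E\,D(u,T_{\lceil\lambda t\rceil}).
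\]
Take the upper limit, then let $\lambda\to\infty$ and $\delta\to0$. By Lemmas \ref{lem:random} and \ref{lem:fixed} the right side vanishes. By \eqref{triangle} we may therefore replace each of finitely many times $t$ by $T_{\lceil\lambda t\rceil}$, with an error that vanishes as $\lambda\to\infty$. The same holds for the limit, because a fixed $t>0$ is almost surely not in $\RR_{\ba_L}$. At Poisson times both assertions have been proved.
\end{proof}

\section{The spherical mixed $p$-spin model}\label{sec:sphere}

\subsection{Geometry of the landscape}

Since $p$ is even, we identify antipodal points and call the resulting space $\Sp$. The geodesic distance on $\Sp$ is at most $\pi/2$, and
\[
K_k(x,y)=(x\cdot y)^{p_k}\leq\exp\big(-p_k\dist(x,y)^2/2\big).
\]
We write $dx$ and $|\cdot|$ for the uniform probability measure, and $\vol(r)$ for the measure of a ball $B(x,r)$. For $r\leq r'\leq\pi/2$,
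\[
(r/r')^N\leq\vol(r)/\vol(r')\leq(2r/r')^{N-1}.
\]
The geodesic from $x$ in the unit direction $\vartheta$ is denoted by $x_\vartheta(s)$.

Put $\La=\beta^2N$ and $\ell=\log p$. Write $V=\sum_kV_k$ and $W=\sum_kW_k$ as sums of independent fields with covariances $v_k\La K_k$ and $w_k\La K_k$. Let $V_{<k}=\sum_{j<k}V_j$. We use three radii at each level:
\[
\rho_k=\ell^{-2}p_k^{-1/2},\qquad R_k=\ell^4p_k^{-1/2},\qquad r_1=\pi/2,\quad r_k=\rho_{k-1}/4\quad(k\geq2).
\]
Let $\NN_k$ be a maximal $\rho_k$-separated set. The closed balls $B(z,\rho_k)$, $z\in\NN_k$, are the \emph{$k$-cells}. We have $|\NN_k|\leq p^{LN}$ for their number, and a ball of radius $8R_k$ meets at most $\ell^{7N}$ of them. By \eqref{regime}, for each constant $C$,
\begin{equation}\label{orders}
\begin{gathered}
p^C,\ \ell^{CN},\ e^{C\beta N}=e^{o(\La)},\qquad e^{C\La},\ e^{C\beta N\sqrt\ell}=p^{o(N)},\\
\vol(CR_k)\leq p^{-N/3}\vol(r_k).
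\end{gathered}
\end{equation}
We abbreviate ``with probability tending to one'' to w.h.p.

\begin{lemma}\label{lem:landscape}
Let $G$ be centered Gaussian with covariance $NK_k$, and let $h=(\beta^2\log\ell)^{1/4}$. The following hold w.h.p.
\begin{itemize}
\item[(i)] $|G|\leq CN\sqrt\ell$ everywhere, and $|G(x)-G(y)|\leq N/\ell$ whenever $\dist(x,y)\leq\rho_k$.
\item[(ii)] For every $x$, all but a fraction $1/(10L)$ of the directions $\vartheta$ satisfy
\[
|G(x_\vartheta(s))-G(x)\cos^{p_k}s|\leq2N\qquad\text{for all }s\in[0,\pi/2].
\]
\item[(iii)] Each connected component of the open $\rho_k$-neighborhood of $\{|G|>hN\}$ has diameter at most $\ell^3p_k^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $E(G(x)-G(y))^2\leq Np_k|x-y|^2$. By the Sudakov--Fernique comparison with a linear field, the expected supremum of $G-G(z)$ over $B(z,2\rho_k)$ is at most $2N\ell^{-2}$. The variances there are at most $4N\ell^{-4}$. By Borell's inequality, $|G-G(z)|$ exceeds $N/(2\ell)$ on this ball with probability at most $2e^{-cN\ell^2}$. Take a union bound over $\NN_k$. A second union bound controls $G$ on $\NN_k$.

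(ii) We use many orthogonal directions to improve a probability bound, as in Subag \cite{Sub24}. Fix $z\in\NN_k$. Call $\vartheta$ bad if $|G(z_\vartheta(s))-G(z)\cos^{p_k}s|>N$ for some $s\in\rho_k\Z\cap[0,\pi/2]$. This has probability at most $e^{-N/4}$. For orthogonal $\vartheta,\vartheta'$ we have $z_\vartheta(s)\cdot z_{\vartheta'}(s')=\cos s\cos s'$. So the differences above are independent along the $N-1$ directions of an orthonormal frame. The number $M$ of bad directions in a frame thus satisfies $Ee^{NM/4}\leq2^N$.

Average over frames. By Jensen's inequality, the fraction $\phi$ of bad directions satisfies $Ee^{N(N-1)\phi/4}\leq2^N$. Hence $P(\phi>1/(10L))\leq e^{-cN^2}$, which allows a union bound over $\NN_k$ because $\ell\ll N$. Any $x$ is the image of some $z\in\NN_k$ under a rotation that moves every point by at most $\rho_k$. Now (ii) follows from (i).

(iii) Let $m=\lceil\ell\rceil$. If a component is larger, it contains points at distances $2i\ell p_k^{-1/2}$, $0\leq i<m$, from one of its points. By (i), there are then $m$ points of $\NN_k$ at which $|G|\geq hN/2$, with mutual distances between $\ell p_k^{-1/2}$ and $R_k$. Their correlations are at most $1/m$, so any signed sum of the $m$ values has variance at most $2mN$. The expected number of such configurations is at most
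\[
p^{LN}\,\ell^{7Nm}\,2^m\,e^{-mh^2N/16}.
\]
This tends to $0$ since $h^2\gg\log\ell$.
\end{proof}

From now on we work on the event where the lemma holds for the $2L$ normalized fields $V_k$ and $W_k$. Statements involving only $V$ use only the part of this event that concerns $V$. Define
\[
\EE(f)=\int|\nabla f|^2e^Vdx,\qquad b_k=\exp\Big(V_{<k}-\sum_{j\geq k}|V_j|\Big).
\]
All $b_k^{\pm1}$ are at most $p^{o(N)}$. The next two lemmas say that, at the scale of level $k$, the conductivity $e^V$ can be replaced by $b_k$ at a cost $e^{o(\La)}$.

\begin{lemma}\label{lem:collapse}
There are Lipschitz maps $\Psi_k:\Sp\to\Sp$, depending only on $V$, such that $\dist(\Psi_k(x),x)\leq R_k/4$ for all $x$ and
\[
|\nabla\Psi_k|^2e^V\leq e^{o(\La)}b_k\qquad\text{almost everywhere}.
\]
\end{lemma}

\begin{proof}
Let $G_j$ be the normalized field $V_j$, and let $O_j=\{|G_j|>hN\}$. Choose a base point in each component of the $\rho_j$-neighborhood of $O_j$. Let $\Phi_j$ move a point $x$ of the component along the geodesic to the base point, by the fraction $1-\dist(x,O_j)/\rho_j$ of the way. Elsewhere let $\Phi_j$ be the identity. By Lemma \ref{lem:landscape}(iii), $\Phi_j$ is $C\ell^5$-Lipschitz and moves points by at most $\ell^3p_j^{-1/2}$. It is locally constant on $O_j$.

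Put $\Psi_k=\Phi_k\circ\dots\circ\Phi_L$, and let $\Psi_{L+1}$ be the identity. The bound on the displacement is clear. Suppose $|G_j(x)|>2hN$ for some $j\geq k$. Since $\Psi_{j+1}$ moves points by less than $\rho_j$, we have $\Psi_{j+1}(x)\in O_j$. So $\Psi_k$ is constant near $x$. At all other points $e^V/b_k\leq e^{C\beta hN}=e^{o(\La)}$, because $h\ll\beta$.
\end{proof}

Call a direction at $x$ \emph{good} if the bound of Lemma \ref{lem:landscape}(ii) holds for all $L$ normalized fields $V_j$. Along a good ray, for every $j$,
\begin{equation}\label{ray}
V_j(x_\vartheta(s))\geq\min\{V_j(x),0\}-o(\La).
\end{equation}
Let $Q_k(x,dy)$ be the uniform law on $B(x,r_k)$, conditioned on the direction of $y$ being good. Its density is at most $\frac{10}9\vol(r_k)^{-1}$.

\begin{lemma}\label{lem:ray}
Let $g\geq0$. Suppose that, for almost every $x$, $g(x)\leq Me^{V(y)}$ at all points $y$ on good rays of length $r_k$ from $x$. Then
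\begin{equation}\label{poincare}
\iint(f(y)-f(x))^2Q_k(x,dy)g(x)dx\leq3M\EE(f).
\end{equation}
For $g=b_k$ one can take $M=e^{o(\La)}$.
\end{lemma}

\begin{proof}
For smooth $f$, the Cauchy--Schwarz inequality along the ray bounds the left side by
\[
\frac{10}9\cdot\frac\pi2\cdot M\int_0^{r_k}\iint\big(|\nabla f|^2e^V\big)(x_\vartheta(s))\,dx\,d\vartheta\,ds.
\]
The geodesic flow preserves $dx\,d\vartheta$, so the inner integral equals $\EE(f)$. For the last assertion use \eqref{ray} for $j\geq k$, and Lemma \ref{lem:landscape}(i) for $j<k$.
\end{proof}

\subsection{The accelerated diffusions}

Let $Y_k$ be the diffusion with Dirichlet form $\EE$ on $L^2(b_kdx)$. All the $Y_k$ are time changes of one Langevin trajectory in the potential $V$. Accelerated processes of this kind were used for the REM in \cite{CW17}. We put $Y=Y_1$ and $\psi=c_N^{-1}(e^V/b_1)(Y)$. Then \eqref{clock} holds with $\widehat X(t)=X(tc_N)$.

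Let $\nu=b_1dx$, a measure of mass at most $1$, and let $P_\nu$ refer to $Y$ started from $\nu$. A uniform point satisfies $b_1\geq e^{-\beta N}$ w.h.p. So, for any event $F$,
\begin{equation}\label{start}
P(F)\leq e^{o(\La)}P_\nu(F)+o(1).
\end{equation}

We use two standard facts on a diffusion with Dirichlet form $\EE$ on $L^2(\mu)$, started from the finite measure $\mu$; see \cite{FOT11}. First, if $\chi\geq1$ on an open set, the measure of the paths that hit this set by time $T$ is at most $e(\mu(\chi^2)+T\EE(\chi))$. The second is the Lyons--Zheng decomposition. On a fixed time interval, the increments of a Lipschitz function $F$ of the diffusion are half the difference of the increments of a forward and a backward continuous martingale. The brackets of both grow at rate $2|\nabla F|^2e^V(d\mu/dx)^{-1}$.

\begin{lemma}\label{lem:hit}
For $T\geq1$ and $z\in\NN_k$,
\[
P_\nu\big(Y\text{ hits the cell of $z$ by time }T\,\big|\,V\big)\leq T\,e^{V_{<k}(z)+o(\La)}/|\NN_k|.
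\]
\end{lemma}

\begin{proof}
Let $\chi(x)=1\wedge(2-\dist(z,\Psi_k(x))/R_k)_+$. This function equals $1$ near the cell and vanishes outside $B(z,3R_k)$. On that ball both $b_1$ and $b_k$ are at most $e^{V_{<k}(z)+o(\La)}$. Use Lemma \ref{lem:collapse} and $|\NN_k|\vol(3R_k)\leq\ell^{7N}$.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $T=e^{O(\La)}$ and $\eps>0$. The following hold w.h.p.
\begin{itemize}
\item[(i)] For all $k$ and all $s<u\leq T$ with $\dist(Y(s),Y(u))\leq4R_k$, the path $Y[s,u]$ meets at most $e^{3\eps\La}$ of the $k$-cells.
\item[(ii)] If $Y'$ is an independent copy of $Y$ given $V$, then $Y[0,T]$ and $Y'[0,T]$ are at distance more than $R_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $b_k^{\pm1}\leq p^{o(N)}$, it suffices to consider the stationary process $Y_k$ up to time $p^{N/100}$, and to bound the probability of failure by $p^{-cN}$. Cut time into intervals of length $e^{-\eps\La}$. Their endpoints are the grid times.

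Apply the Lyons--Zheng decomposition on one interval to $F=\dist(z,\Psi_k(\cdot))$, $z\in\NN_k$. By Lemma \ref{lem:collapse} the brackets are at most $e^{-\eps\La+o(\La)}$. So $F(Y_k)$ oscillates by more than $R_k/8$ with probability at most $\exp(-e^{\eps\La/2})$. After a union bound over $z$ and the intervals, we may assume that on each interval $Y_k$ stays within $R_k$ of its initial position.

Next let $f\geq0$ with $\int fb_k\,dx=1$. Then $\sup Q_kf\leq p^{o(N)}/\vol(r_k)$ and $\int Q_kf\,dx\leq p^{o(N)}$. Lemma \ref{lem:ray} gives, for the norm of $L^2(b_kdx)$,
\[
\|f\|^2\leq2\|f-Q_kf\|^2+2\|Q_kf\|^2\leq e^{o(\La)}\EE(f)+p^{o(N)}/\vol(r_k).
\]
Let $f_t$ be the density of $Y_k(t)$ with respect to $b_kdx$, given that $Y_k(0)$ lies in the cell of $z$. Then $\|f_0\|^2\leq p^{CN}$ and $\frac d{dt}\|f_t\|^2=-2\EE(f_t)$. Hence $\|f_t\|^2\leq p^{o(N)}/\vol(r_k)$ for $t\geq e^{\eps\La}$. By the Cauchy--Schwarz inequality and \eqref{orders}, $Y_k(t)$ then lies in $B(z,7R_k)$ with probability at most $p^{-N/6+o(N)}$.

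There are $p^{N/50+o(N)}$ pairs of grid times. So we may assume that positions at grid times more than $e^{\eps\La}$ apart are at distance more than $6R_k$. A path as in (i) then covers at most $2e^{2\eps\La}$ intervals, and on each of them it meets at most $\ell^{7N}$ cells. This proves (i).

Two independent stationary copies of $Y_1$, at given times, are within distance $3R_1$ with probability at most $p^{-N/3+o(N)}$. A union bound over pairs of grid times proves (ii).
\end{proof}

\subsection{The energies seen by the dynamics}

The \emph{type} of a point $x$ is the vector $\tau=(e_k,\omega_k)_{k\leq L}$ with $e_k=V_k(x)/\La$ and $\omega_k=W_k(x)/\La$. Define
\begin{gather*}
I_k=\frac{e_k^2}{2v_k}+\frac{\omega_k^2}{2w_k},\qquad\varphi_j=\sum_{k\leq j}I_k-\sum_{k<j}e_k\quad(j\leq L),\\
\varphi_{L+1}=\gamma+\sum_{k\leq L}(I_k-e_k-\omega_k).
\end{gather*}
We will see that $Y$ needs time at least $e^{\La\varphi_j}$ to find a $j$-cell of a given type. It needs time at least $e^{\La\varphi_{L+1}}$ for this type to contribute to the clock.

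Let $\tau^*$ be the type with $e_k^*=v_k\alpha_k$ and $\omega_k^*=w_k\ba_k$. Put $I_k^*=I_k(\tau^*)$ and $J=J_1$. By \eqref{rec}, $J_k=J_{k+1}-e_k^*+I_k^*$, so that $\varphi_j(\tau^*)=J-(J_{j+1}-e_j^*)$ for $j\leq L$. With \eqref{rec2} this gives
\begin{equation}\label{opt}
\varphi_j(\tau^*)\leq J\text{ for all }j,\qquad\text{with equality if $\alpha_j<1$ or $j=L+1$}.
\end{equation}
The weights $m_j=\alpha_1\cdots\alpha_{j-1}(1-\alpha_j)$, $j\leq L$, and $m_{L+1}=\ba_1$ add up to $1$, and
\[
\sum_{j=1}^{L+1}m_j\varphi_j=\ba_1\gamma+\sum_{k=1}^L\alpha_1\cdots\alpha_{k-1}\big(I_k-\alpha_ke_k-\ba_k\omega_k\big).
\]
This strictly convex quadratic function is minimal at $\tau^*$, where it equals $J$ by \eqref{opt}. Hence, for some $c_0>0$,
\begin{equation}\label{convex}
\max_{j\leq L+1}\varphi_j(\tau)\geq J+c_0|\tau-\tau^*|^2.
\end{equation}
In the rest of this section $T=e^{(J+\delta)\La}$, with $\delta>0$ small and fixed.

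\begin{proposition}\label{prop:lower}
For every $\delta>0$, $S(T)\to\infty$ in probability.
\end{proposition}

\begin{proof}
Fix $\eps>0$ with $L\eps<\delta$, and put $q_k=e^{-(I_k^*+\eps)\La}$.

\emph{Step 1: high points in a given set.} Let $G$ have covariance $v\La K_k$, let $u>0$, and let $A$ be a deterministic set with $|A|\geq p^{N/5}\vol(R_k)$. We claim that w.h.p., uniformly in $A$, the set $\{G\geq u\La\}$ fills a fraction at least $\exp(-\La(u^2/2v+\eps/2))$ of $A$.

Sample $\lceil\exp(\La(u^2/2v+\eps/4))\rceil$ independent uniform points of $A$. By \eqref{orders} they are w.h.p. $R_k$-separated, so their correlations tend to $0$ uniformly. By Slepian's inequality, one of them has $G\geq u\La$ w.h.p. If the fraction were smaller than claimed, this would have conditional probability at most $2e^{-\eps\La/4}$. The claim follows.

\emph{Step 2: a well spread set of deep traps.} We build sets $\Sp=A_0\supset A_1\supset\dots\supset A_L$, with $A_k$ depending only on the fields of levels up to $k$. Partition $\Sp$ into pieces $U$ of diameter at most $r_k$, each containing a ball of radius $r_k/4$. In each piece choose, if possible, a subset of $U\cap A_{k-1}$ of measure $q_k|U\cap A_{k-1}|$ on which $V_k\geq e_k^*\La$ and $W_k\geq\omega_k^*\La$. Let $A_k$ be the union of the chosen subsets.

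The pieces with $|U\cap A_{k-1}|\geq|U||A_{k-1}|/4$ carry at least three quarters of $A_{k-1}$. If $|A_{k-1}|\geq e^{-O(\La)}$, we can apply Step 1 to each of them, first for $V_k$ and then for $W_k$. By Markov's inequality and induction, w.h.p.
\[
|A_L|\geq2^{-L}q_1\cdots q_L.
\]
By construction, $|A_j\cap B(y,r)|\leq q_j|A_{j-1}\cap B(y,r+r_j)|$ for all $y$ and $r$. So for $k\geq2$,
\begin{equation}\label{spread}
|A_L\cap B(y,2r_k)|\leq q_k\cdots q_L\vol(4r_k).
\end{equation}

\emph{Step 3: a spectral bound.} Let $\mu_L$ be the uniform law on $A_L$, and let $\mu_{k-1}=\mu_kQ_k$. Passing from $\mu_L$ to $\mu_k$ moves points by at most $r_k$. Hence the density of $\mu_{k-1}$ at $y$ is at most $2\mu_L(B(y,2r_k))/\vol(r_k)$. By \eqref{spread}, $\mu_k$ has density at most $C^N/(q_1\cdots q_k)$ for $1\leq k\leq L$. The density of $\mu_0$ is at most $10/9$.

Consider a good ray used in passing from $\mu_k$ to $\mu_{k-1}$. It stays within $2r_k$ of $A_L$, so $V_j\geq(e_j^*-o(1))\La$ on it for $j<k$. Repeated use of \eqref{ray} gives $V_j\geq-o(\La)$ on it for $j\geq k$. By \eqref{opt}, Lemma \ref{lem:ray} applies to the density of $\mu_k$ with $M=e^{(J+L\eps+o(1))\La}$. Therefore
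\[
\mu_{k-1}(f^2)\leq2\mu_k(f^2)+6M\EE(f).
\]
The equality $\varphi_{L+1}(\tau^*)=J$ similarly gives
\[
\mu_L(f^2)\leq Mc_N^{-1}\int f^2e^{V+W}dx.
\]
For every $x$, the laws $Q_1(x,\cdot)$ and $\mu_0$ have densities at most $10/9$, so they share mass at least $8/9$. Thus
\[
\tfrac89f(x)^2\leq2\mu_0(f^2)+2\int(f(y)-f(x))^2Q_1(x,dy).
\]
We integrate against $\nu$, use Lemma \ref{lem:ray} with $g=b_1$, and combine the three bounds. The result is
\[
\nu(f^2)\leq CM\Big(\EE(f)+c_N^{-1}\int f^2e^{V+W}dx\Big).
\]
By the Feynman--Kac formula, $E_\nu[e^{-S(T)}\,|\,V,W]\leq\exp(-T/(CM))$. Since $T/M$ grows exponentially in $\La$, \eqref{start} completes the proof.
\end{proof}

Call a point \emph{$\zeta$-typical} if its type is within $\zeta$ of $\tau^*$.

\begin{proposition}\label{prop:type}
Let $3\delta<c_0\zeta^2$. The time that $\widehat X$ spends before $S(T)$ at points that are not $\zeta$-typical tends to $0$ in probability.
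\end{proposition}

\begin{proof}
By \eqref{convex}, such a point has $\varphi_j\geq J+3\delta$ for some $j$. The type of a fixed point has density $C\La^L\exp(-\La\sum_kI_k)$. By Lemma \ref{lem:landscape}(i), we need only consider types in $[-\ell,\ell]^{2L}$, a set of volume $e^{o(\La)}$.

Let $j\leq L$. By Lemma \ref{lem:landscape}(i), $\varphi_j$ varies by $o(1)$ on a $j$-cell. By Lemma \ref{lem:hit}, the $P_\nu$-expected number of $j$-cells that are visited by time $T$ and have $\varphi_j\geq J+2\delta$ at their center is at most
\[
Te^{o(\La)}\sup_{\varphi_j\geq J+2\delta}e^{-\La\varphi_j}\leq e^{-\delta\La+o(\La)}.
\]
For $j=L+1$ we use the stationarity of $\nu$. The expected contribution to $S(T)$ of the points with $\varphi_{L+1}\geq J+2\delta$ is the expectation of
\[
Tc_N^{-1}\int e^{V+W}\one\{\varphi_{L+1}\geq J+2\delta\}\,dx.
\]
This is again at most $e^{-\delta\La+o(\La)}$. Conclude by \eqref{start} and Markov's inequality.
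\end{proof}

\subsection{Absence of returns}

Lemma \ref{lem:loop} does not forbid returns to a trap, and the path between two visits may meet exponentially many cells. We now show that it meets no other relevant trap.

\begin{proposition}\label{prop:noreturn}
Let $\alpha_k<1$ and $\varkappa\in(0,1)$. If $\delta$ and $\zeta$ are small enough, the following holds w.h.p. Whenever $s<t\leq u\leq T$, the points $Y(s)$ and $Y(t)$ are $\zeta$-typical, and $\dist(Y(s),Y(u))\leq R_k$, we have
\[
K_k(Y(s),Y(t))\geq1-2\varkappa.
\]
\end{proposition}

\begin{proof}
Let $\mathcal{C}$ be the set of $z\in\NN_k$ whose cell is visited by time $T$ and which satisfy $|V_j(z)/\La-e_j^*|\leq2\zeta$ for all $j\leq k$. By Lemma \ref{lem:hit} and \eqref{start}, w.h.p.
\[
|\mathcal{C}|\leq T\exp\La\Big(\sum_{j<k}e_j^*-\sum_{j\leq k}\frac{(e_j^*)^2}{2v_j}+C\zeta\Big).
\]
For $z\in\mathcal{C}$, consider the $k$-cells that $Y$ meets between its first and last visits to $B(z,2R_k)$ in $[0,T]$. Let $\mathcal{C}(z)$ be the set of their centers $z'$ with $K_k(z,z')\leq1-\varkappa$. By Lemma \ref{lem:loop}(i), w.h.p. $|\mathcal{C}(z)|\leq e^{\zeta\La}$ for all $z$.

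Suppose the assertion fails. The kernel $K_k$ varies by $o(1)$ when its arguments move within $k$-cells. So there are $z\in\mathcal{C}$ and $z'\in\mathcal{C}(z)$ with
\[
W_j(z)\geq(\omega_j^*-2\zeta)\La\quad(j\leq k),\qquad W_k(z')\geq(\omega_k^*-2\zeta)\La.
\]
The sets $\mathcal{C}$ and $\mathcal{C}(z)$ are functions of $V$ and $Y$, hence independent of $W$. The variance of $W_k(z)+W_k(z')$ is at most $2(2-\varkappa)w_k\La$. For a given pair, the displayed event therefore has probability at most
\[
\exp\La\Big(-\sum_{j\leq k}\frac{(\omega_j^*)^2}{2w_j}-\frac{\varkappa(\omega_k^*)^2}{4w_k}+C\zeta\Big).
\]
Since $\varphi_k(\tau^*)=J$ by \eqref{opt}, the sum over all pairs is at most
\[
\exp\La\big(\delta+C\zeta-\varkappa(\omega_k^*)^2/(4w_k)\big).
\]
This tends to $0$ for small $\delta$ and $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}(i)]
Here $\sigma_k^2=w_k\La$. By Proposition \ref{prop:lower}, any bounded interval of times for $\widehat X$ lies w.h.p. in $[0,S(T)]$. Proposition \ref{prop:type} then gives (A), because $\omega_k^*/w_k=\ba_k$. The inequality $\ba_k<\ba_{k+1}$ means $\alpha_k<1$, and $K_k\leq e^{-\ell^8/2}$ at distances above $R_k$. So Propositions \ref{prop:type} and \ref{prop:noreturn} give both parts of (B), the first by taking $t=u$. Condition (C) follows from Lemma \ref{lem:loop}(ii).
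\end{proof}

\section{The multiscale landscape on the lattice}\label{sec:lattice}

We absorb $\beta$ into $\sigma$, so that $\sigma(0)>2$. Put $\La=\log n$ and $F(r)=2\int_0^r\sigma$. Let $Y$ be the simple random walk with jump rate $1$, and let
\[
S(u)=c_n^{-1}\int_0^ue^{H(Y(v))}dv,\qquad\widehat X(t)=X(tc_n)=Y(S^{-1}(t)).
\]
Fix $h\in(g,1)$, which will be taken close to $g$, and put $T=n^{2h}$. For $r\in[0,h]$ let
\[
U_r(x)=2(h-r)-\frac{B_h(x)-B_r(x)}\La,\qquad\text{so that}\qquad E\,n^{-2U_r(x)}=n^{-2(h-r)}.
\]
The following hold w.h.p., with $x$ and $y$ ranging over the at most $n^2$ sites visited by time $T$.
\begin{itemize}
\item[(a)] $|Y(u)-Y(v)|\leq\La^2(1+|u-v|)^{1/2}$ for $u,v\leq T$.
\item[(b)] For each fixed $r$, $U_r(x)-U_r(y)=o(1)$ uniformly over $|x-y|\leq\La^3n^r$. Also $\int_h^1\sigma\,dB(x)=o(\La)$ uniformly in $x$.
\item[(c)] $|U_r(x)-U_{r'}(x)|\leq C|r-r'|^{1/2}+o(1)$ uniformly in $x$, $r$ and $r'$.
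\end{itemize}
All three follow from union bounds. In (b) the differences of the underlying Gaussian integrals have variance $O(\log\La)$, and for the second assertion we compare $x$ with the origin. In (c), $r\mapsto B_r(x)/\sqrt\La$ is a Brownian motion. Since $d\geq3$, we also have the standard bound
\begin{equation}\label{transient}
P\big(|Y(v)-y|\leq R\text{ for some }v\geq t\big)\leq CR/\sqrt t,\qquad R\geq1,\ y\in\Z^d.
\end{equation}

\begin{lemma}\label{lem:latlower}
$S(T)\to\infty$ in probability.
\end{lemma}

\begin{proof}
Put $s_i=ih/M$, with $M$ so large that $s_{M-2}>g$. Consider the times $t=\sum_{i=0}^{M-1}j_in^{2s_i}$ whose digits $j_i$ are even integers in $[0,n^{2h/M}/2]$. If the highest differing digit of two such times is $i$, they differ by at least $n^{2s_i}$.

Call $t$ good if $Y$ is constant on $[t,t+1/\La]$ and, for each $i\geq1$, stays at distance more than $n^{s_{i-1}}$ from $Y(t)$ after time $t+n^{2s_i}$. By \eqref{transient}, the fraction of good times tends to $1$ in probability. For two good times with highest differing digit $i\geq1$, the variables $\int_0^h\sigma\,dB(Y(t))$ have covariance at most $\La\int_{s_{i-1}}^h\sigma^2$.

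Compare them with the following GREM. Each string $(j_{M-1},\dots,j_i)$ with $i\geq2$ carries an independent centered Gaussian variable of variance $\La\int_{s_{i-2}}^{s_{i-1}}\sigma^2$. The root carries one of variance $\La\int_{s_{M-2}}^h\sigma^2$. On good times this field has the same variances as ours and larger covariances. Choose the digits $j_{M-1},\dots,j_2$ greedily, and choose $j_1,j_0$ uniformly. The resulting time is uniform and independent of $Y$, so it is good w.h.p. Its value in the GREM, divided by $\La$, converges to
\[
\sum_{i=2}^{M-1}\Big(\frac{4h}M\int_{s_{i-2}}^{s_{i-1}}\sigma^2\Big)^{1/2}\geq F(s_{M-2}).
\]
By Slepian's inequality and (b), w.h.p. some good time has $H(Y(t))\geq(F(s_{M-2})-o(1))\La$. The walk stays there for time $1/\La$, and $c_n=n^{F(g)+o(1)}$.
\end{proof}

An \emph{$r$-block} is a time interval $[jn^{2r},(j+1)n^{2r})$ that meets $[0,T]$. Its \emph{origin} is the site $Y(jn^{2r})$. There are at most $2n^{2(h-r)}$ such blocks. For each origin $y$ and every real $\zeta$, Markov's inequality gives
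\begin{equation}\label{block}
P(U_r(y)\leq\zeta\,|\,Y)\leq n^{2\zeta-2(h-r)}.
\end{equation}
In this section a site is \emph{$\zeta$-typical} if $\sup_r|U_r(x)|\leq\zeta$.

\begin{lemma}\label{lem:lattype}
Given $\zeta>0$, let $h$ be close enough to $g$. Then the time that $\widehat X$ spends before $S(T)$ at sites that are not $\zeta$-typical tends to $0$ in probability.
\end{lemma}

\begin{proof}
Use \eqref{block} with negative values of $\zeta$, together with (a)--(c). It follows that w.h.p. $U_r(x)\geq-o(1)$ for all $r$ and all visited $x$. Integration by parts and (b) give
\[
\frac{H}\La=F(h)-2U_0-\Theta+o(1),\qquad\Theta=(\sigma(0)-2)U_0+\int_0^h\sigma'(r)U_r\,dr.
\]
Let $\delta=F(h)-F(g)$. Since $E\int_0^Tn^{-2U_0(Y(v))}dv=1$, the sites with $\Theta\geq2\delta$ contribute w.h.p. at most $n^{-\delta+o(1)}$ to $S(T)$. At the other sites $\int_0^hU_r\,dr\leq C\delta+o(1)$. By (c) and the lower bound on $U_r$, they are $\zeta$-typical if $\delta$ is small.
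\end{proof}

\begin{lemma}\label{lem:latreturn}
In measure on $\{s<t<u\}$, $(\Delta_n(s,t)-\Delta_n(s,u))_+\to0$. If $\widehat X'$ is an independent run in the same landscape and $r\in(0,g)$, then $\one\{|\widehat X(s)-\widehat X'(t)|\leq n^r\}\to0$ in measure.
\end{lemma}

\begin{proof}
Fix $r\in(0,g)$ and $\eps>0$. Call an $r$-block returning if $Y$ comes within $\La^3n^r$ of its origin later than $n^{2r+2\eps}$ after the block starts. By \eqref{transient} this has probability at most $C\La^3n^{-\eps}$. By \eqref{block}, the expected number of returning blocks with $U_r\leq2\zeta$ at their origin is at most $n^{4\zeta-\eps+o(1)}$.

Take $4\zeta<\eps$. By (a) and (b), w.h.p. no returning block contains a visit to a $\zeta$-typical site. Hence, if $\widehat X(s)$ is $\zeta$-typical, $u\leq S(T)$ and $\Delta_n(s,u)\leq r$, then (a) gives $\Delta_n(s,t)\leq r+\eps+o(1)$ for all $t\in[s,u]$. Also $\Delta_n\leq h+o(1)$ on $[0,S(T)]^2$. The first assertion follows from Lemmas \ref{lem:latlower} and \ref{lem:lattype}, with $r$ ranging over a fine finite grid.

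Let $Y'$ be the walk underlying $\widehat X'$. The process $v\mapsto Y'(v)-Y(jn^{2r})$ is distributed as a simple random walk observed after time $jn^{2r}$. So $Y'$ comes within $\La^3n^r$ of the $j$-th origin with probability at most $C\La^3(1+j)^{-1/2}$. The expected number of such origins with $U_r\leq2\zeta$ is at most $n^{4\zeta-(h-r)+o(1)}$. Taking $4\zeta<g-r$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}(ii)]
It suffices to argue along a subsequence on which $\Delta_n(T_1,T_2)$, with $\lambda=1$, converges in law. Choose $g>r_1>\dots>r_L>0$ that are not atoms of the limit, and let
\[
W_k(x)=\int_{r_k}^{r_k+\eps}\sigma(r)\,dB_r(x).
\]
For small fixed $\eps$, Lemmas \ref{lem:latlower} and \ref{lem:lattype} show that $\sigma_k^{-2}W_k(\widehat X(t))$ converges in measure to $2\int\sigma/\int\sigma^2$, with both integrals over $[r_k,r_k+\eps]$. Now let $\eps=\eps_n\to0$ slowly enough. Then $\sigma_k\to\infty$, and (A) holds with $\ba_k=\alpha(r_k)$. The field $H-\sum_kW_k$ is independent of the $W_k$, and we put it into $\psi$.

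The kernel $K_k(x,y)$ vanishes for $|x-y|>n^{r_k+\eps_n}$, and it is at least $1-C|x-y|n^{-r_k}$. In particular $K_{k+1}\leq K_k+o(1)$. By the choice of $r_k$,
\[
K_k(s,t)-\one\{\Delta_n(s,t)\leq r_k\}\to0\qquad\text{in measure}.
\]
Lemma \ref{lem:latreturn} now gives (B) and (C), so Theorem \ref{thm:general} applies.

At fixed times, $\Delta_n\leq g+o(1)$ in probability by (a) and Lemma \ref{lem:latlower}. Put $r_{L+1}=0$. By the bounds on $K_k$, the sum $\sum_k(r_k-r_{k+1})(1-K_k(s,t))$ approximates $\Delta_n(s,t)$ up to $o(1)$ and twice the mesh of the partition of $[0,g]$. The analogous sum approximates $\Delta_\infty(s,t)$. The mesh is arbitrarily small, so the proof is complete.
\end{proof}

\section{Convergence of the two-time correlation function}\label{sec:corr}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
The event defining $\Pi_k(tc_N,sc_N)$ is
\[
K_k(t,t+s)\geq(1-1/p_k)^{p_k},
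\]
and the threshold tends to $1/e$. The assertion for $k>l^*$ follows from Theorem \ref{thm:process}(i). Let $k\leq l^*$ and $A=\Asl_{\ba_k}(1/(1+\theta))$. The same theorem and \eqref{arcsine} give $E\,\Pi_k(c_N,\theta c_N)\to A$. The second moment of $\Pi_k(c_N,\theta c_N)$ is the probability that the event occurs for two independent runs in the same landscape. It converges to $A^2$, so the variance tends to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If \eqref{iter} failed, the expectation in it would stay away from $0$ along some sequence with $p\to\infty$ and $N\geq p$. Such a sequence satisfies \eqref{regime}, which contradicts Theorem \ref{thm:sphere}. The left side of \eqref{rec2} is jointly continuous in $\eta\in[0,1)$ and $J_{L+1}$, and it is strictly increasing in $J_{L+1}$. So its solution, and with it each $\ba_k$, is continuous at $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
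The sets $\RR_{\alpha(r)}$ decrease with $r$, and $\Asl_\alpha$ is continuous in $\alpha$. By \eqref{arcsine},
\[
P\big(\Delta_\infty(1,1+\theta)\leq r\big)=\Asl_{\alpha(r)}\Big(\frac1{1+\theta}\Big),\qquad r\in(0,g).
\]
This is a continuous function of $r$. Theorem \ref{thm:process}(ii) therefore gives convergence of the first two moments, as in the proof of Theorem \ref{thm:sphere}.
\end{proof}

\end{document}
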